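\documentclass[preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\begin{document}

\title{Bulk Viscosity of a Weakly Coupled Quark Gluon Plasma at Large Chemical Potential---Beyond the Leading-Log Kinetic Result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the bulk viscosity $\zeta$ of massless QCD at weak coupling when the quark chemical potential $\mu$ is much larger than the temperature $T$. When $T$ is far above the Debye mass $m_D$, $\zeta$ is carried by the thermal gluons, although almost all of the entropy $s$ is carried by quarks. We reduce the complete leading-order problem, including gluon emission and absorption, to an explicit one-dimensional variational problem. Its leading-log limit is solved exactly, and at next-to-leading-log order
$\zeta/s\simeq 4.004\times10^{-5}(33-2N_f)^2\alpha_s^2/\ln(8.2\,T/m_D)$ for $N_f$ flavors. We also give analytic bounds that hold to all orders in the inverse logarithm. When $T$ is far below $m_D$ but above the pairing temperature, the known $\alpha_s^2$ scaling fails. Overdamped magnetic gluons then dominate and give $\zeta/s=(33-2N_f)^2\alpha_s^3\ln(\mu/\alpha_sT)/(486\pi^4)$ to logarithmic accuracy.
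\end{abstract}

\maketitle

\section{Introduction}

A fluid under slow compression lags behind its equation of state. The bulk viscosity $\zeta$ measures the entropy produced by this lag. It vanishes in a scale invariant system, so in QCD with massless quarks it is a dynamical probe of the running coupling. Its dependence on the quark chemical potential $\mu$ is of interest because low energy heavy ion collisions and neutron star mergers produce matter that is both hot and dense. Weak coupling provides a limit in which this dependence can be calculated.

At $\mu=0$, the shear viscosity $\eta$ is known at leading-log (LL) order \cite{AMY1} and at complete leading order (LO) \cite{AMY2}. Arnold, Do\u{g}an and Moore (ADM) obtained the LO bulk viscosity, $\zeta\sim\alpha_s^2T^3/\ln\alpha_s^{-1}$, and found large corrections to its LL approximation \cite{ADM}. Chen, Liu, Song and Wang (CLSW) computed both viscosities numerically at finite $\mu$ at LL order \cite{CLSW}. They found that $\zeta$ grows as $\alpha_s^2\mu^2T/\ln\alpha_s^{-1}$ at large $\mu/T$, so that its ratio to the entropy density $s$ hardly changes with $\mu$. They attributed this growth to quark-quark scattering. Danhoni and Moore have since carried $\eta$ at finite $\mu$ to LO and almost to next-to-leading order \cite{DM1,DM2}, and flavor diffusion to LO \cite{DM3}. For $\zeta$, the LL calculation of CLSW is to our knowledge still the most accurate one at finite $\mu$. The bulk viscosity usually studied in compact stars \cite{Madsen,Schwenzer} has a different origin, weak flavor changing reactions, which we do not include.

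In this work we go beyond the result of CLSW for $\mu\gg T$. We consider $N_f\geq1$ massless flavors with a common $\mu$. The Debye mass, the entropy density and the beta function coefficient are then
\begin{equation}
m_D^2=\frac{2N_f\alpha_s\mu^2}{\pi},\qquad s=N_f\mu^2T,\qquad b=\frac{33-2N_f}{3}.
\label{basic}
\end{equation}
There are two regimes. For $m_D\ll T\ll\mu$, we derive the complete LO collision operator in closed form and solve the Boltzmann equation through next-to-leading-log (NLL) order. For $T\ll m_D$, the Coulomb logarithm on which the LL calculation rests is absent. We show that $\zeta$ is then of order $\alpha_s^3\mu^2T\ln(\mu/\alpha_sT)$ and find the coefficient. The first calculation is done in the effective kinetic theory of Ref.~\cite{EKT}, and the second in hard dense loop perturbation theory.

\section{Effective Kinetic Theory}
\label{sec:kin}

Throughout this section $m_D\ll T\ll\mu$. We drop corrections that vanish as powers of $m_D/T$ or $T/\mu$, but keep all powers of $1/\ln(T/m_D)$. The group factors are $d_A=8$, $C_A=d_F=3$ and $C_F=4/3$, and the degeneracies are $N_g=2d_A$ and $N_q=2d_F$. We use
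\begin{equation}
n(x)=\frac1{e^x-1},\qquad w(x)=n(x)[1+n(x)],\qquad \sigma(x)=\frac{\sinh(x/2)}{x/2},
\end{equation}
so that $x^2w=1/\sigma^2$.

\subsection{Linearized Boltzmann Equation}

Let the distribution of species $a$ differ from its equilibrium value $f^a$ by $f^a(1\pm f^a)\phi^a(p)\,\bm\nabla\cdot\mathbf u/T$. The linearized Boltzmann equation is equivalent to the variational principle \cite{ADM,CLSW}
\begin{equation}
\zeta=\max_\phi\left\{2(S,\phi)-Q[\phi]\right\},
\label{var}
\end{equation}
where
\begin{equation}
(S,\phi)=\frac1T\sum_aN_a\int\frac{d^3p}{(2\pi)^3}f^a(1\pm f^a)S^a\phi^a,
\qquad
Q[\phi]=\frac1T\int dR\,(\Delta\phi)^2 .
\label{forms}
\end{equation}
Here $dR$ is the equilibrium rate per volume of a reaction, and $\Delta\phi$ is the change of $\sum\phi$ in it. A reaction and its inverse are counted together once. At LO the reactions are screened $2\leftrightarrow2$ scatterings and collinear $1\leftrightarrow2$ splittings \cite{EKT}.

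Up to an overall sign, which does not affect Eq.~(\ref{var}), the source at order $\alpha_s^2$ is \cite{ADM,CLSW}
\begin{equation}
S^a=\frac{\tilde m_a^2}{3p}+c_Ep+c_n\nu_a,\qquad
\tilde m_a^2=\frac{b\alpha_s}{4\pi}m_a^2 .
\label{source}
\end{equation}
The quark number of the species is $\nu_a=0,\pm1$. The asymptotic masses are $m_g^2=m_D^2/2$ and $m_q^2=C_Fg^2\mu^2/4\pi^2$. The constants $c_E$ and $c_n$ make $S$ orthogonal to the two zero modes $\phi^a=p$ and $\phi^a=\nu_a$ of $Q$, as required by the Landau-Lifshitz conditions.

\subsection{Decoupling of the Quarks}

Antiquarks are suppressed by $e^{-\mu/T}$. Only quarks with $\xi=p-\mu=O(T)$ contribute, and for them we can expand
\begin{equation}
S^q=c_0+c_1\xi+O(\tilde m^2\xi^2/\mu^3),\qquad c_1=c_E-\frac{\tilde m_q^2}{3\mu^2},
\end{equation}
where $\tilde m^2$ stands for the common order of $\tilde m_q^2$ and $\tilde m_g^2$. In the condition $(S,p-\mu\nu)=0$, a quark term of order $c_1\mu^2T^2$ balances a gluon term of order $\tilde m^2T^2$. Thus $c_1$ and $c_E$ are $O(\tilde m^2/\mu^2)$. The condition $(S,\nu)=0$ then gives $c_0=O(\tilde m^2T^2/\mu^3)$. For thermal momenta we find
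\begin{equation}
S^g=\frac{\tilde m_g^2}{3p}\left[1+O(T^2/\mu^2)\right],\qquad S^q=O(\tilde m^2T/\mu^2).
\label{sources}
\end{equation}
The quark source is small because $1/p$ is almost linear across the Fermi surface, and a linear function is a zero mode.

We may add zero modes to $\phi$ so that $\phi^q$ is orthogonal to $1$ and $\xi$. Quark-quark scattering relaxes all such isotropic perturbations by energy diffusion. Up to logarithms the rate is $\alpha_sm_D^2/T$, as it is for gluons, but the thermally active quarks outnumber the gluons by $\mu^2/T^2$. With
\begin{equation}
\kappa=\frac{d_AC_A\alpha_sm_D^2T}{2\pi^2},
\label{kappa}
\end{equation}
the gluon-gluon and mixed blocks of $Q$ are therefore of order $\kappa$, while the quark-quark block is of order $\kappa\mu^2/T^2$. By Eq.~(\ref{sources}), the coefficients of $\phi^g$ and $\phi^q$ in $(S,\phi)$ are both of order $\tilde m^2T$. The maximum in Eq.~(\ref{var}) then has $\phi^q/\phi^g=O(T^2/\mu^2)$, and setting $\phi^q=0$ changes $\zeta$ by the same relative amount.

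The Fermi sea thus acts as a heat bath for the gluons, much as matter does for photons in radiative bulk viscosity \cite{Weinberg}. Writing $\phi^g=\phi(x)$ with $x=p/T$, we have
\begin{equation}
(S,\phi)=\frac{d_A\tilde m_g^2T}{3\pi^2}\int_0^\infty dx\,x\,w(x)\phi(x).
\label{Sphi}
\end{equation}
The reactions $gg\leftrightarrow gg$ and $g\leftrightarrow gg$ are suppressed by the ratio $T^2/\mu^2$ of gluons to active quarks. Reactions with an antiquark are exponentially suppressed. Only $qg\leftrightarrow qg$ and $q\leftrightarrow qg$ remain.

\subsection{Elastic Scattering}

For each flavor, the squared amplitude summed over colors and helicities is \cite{AMY2}
\begin{equation}
|M|^2=8g^4d_FC_F\left[C_A\frac{\hat s^2+\hat u^2}{\hat t^2}
-C_F\left(\frac{\hat u}{\hat s}+\frac{\hat s}{\hat u}\right)\right].
\end{equation}
Let the gluon energy change from $p$ to $p'=p+\omega$ with $\omega>0$, and let $P=p+p'$. The momentum transfer $q$ lies between $\omega$ and $P$. Denote the quark momentum by $k\simeq\mu$, and the azimuthal angle between $\mathbf p$ and $\mathbf k$ about $\mathbf q$ by $\varphi$. The phase space is \cite{AMY2}
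\begin{equation}
\int\prod_{i=1}^4\frac{d^3p_i}{(2\pi)^32p_i}(2\pi)^4\delta^{(4)}\Big(\sum p_i\Big)
=\frac1{512\pi^6}\int dp\,d\omega\,dq\,dk\,d\varphi .
\end{equation}
The polar angles are fixed by $\cos\theta_{pq}=(\omega P-q^2)/2pq$ and $\cos\theta_{kq}\simeq\omega/q$. Hence
\begin{equation}
-\hat t=q^2-\omega^2,\qquad
\frac{\hat s}{-\hat t}=\frac{k}{q^2}\left[P-\sqrt{P^2-q^2}\cos\varphi\right]\geq\frac k{2P}\gg1 .
\end{equation}
We can therefore use $|M|^2=8g^4d_AC_A\hat s^2/\hat t^2$ at every scattering angle. The integrals over $\varphi$ and $q$ are elementary:
\begin{equation}
\int_\omega^Pdq\int_0^{2\pi}\frac{d\varphi}{2\pi}\frac{\hat s^2}{\hat t^2}
=\mu^2\int_\omega^Pdq\,\frac{3P^2-q^2}{2q^4}=\frac{2\mu^2pp'}{\omega^3}.
\label{qint}
\end{equation}
With $y=\omega/T$, the statistical factors give
\begin{equation}
\int dk\,f^q_k(1-f^q_{k-\omega})\,n(x)[1+n(x+y)]=\omega\,w(y)[n(x)-n(x+y)].
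\end{equation}
We insert these results in Eq.~(\ref{forms}) and use $N_fg^2\mu^2=2\pi^2m_D^2$ to obtain
\begin{equation}
Q_{\rm el}=\kappa\int\frac{dy}{y}H_\phi(y),
\label{Qel}
\end{equation}
where
\begin{eqnarray}
H_\phi(y)&=&\frac{w(y)}{y}\int_0^\infty dx\,x(x+y)[n(x)-n(x+y)]\,[\phi(x+y)-\phi(x)]^2\nonumber\\
&=&\int_0^\infty\frac{dx}{\sigma(y)\sigma(x)\sigma(x+y)}\left[\frac{\phi(x+y)-\phi(x)}{y}\right]^2 .
\label{H}
\end{eqnarray}
In particular $H_\phi(0)=\int dx\,x^2w\,\phi'^2$.

The logarithmic divergence at $y\to0$ is removed by screening. To include it, choose $m_D\ll q_*\ll\Omega\ll T$ and define $q_\perp^2=q^2-\omega^2$. Exchanges with $q_\perp<q_*$ cause longitudinal momentum diffusion. The hard loop sum rule of Ref.~\cite{GMT}, which applies at finite $\mu$ \cite{DM2}, gives the diffusion coefficient
\begin{equation}
\hat q_L=\alpha_sC_ATm_D^2\ln\frac{\sqrt2q_*}{m_D}.
\end{equation}
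These exchanges contribute
\begin{equation}
\frac{N_g}{2T}\int\frac{d^3p}{(2\pi)^3}\,w\,\hat q_L\Big(\frac{d\phi}{dp}\Big)^2
=\kappa H_\phi(0)\ln\frac{\sqrt2q_*}{m_D}.
\label{soft}
\end{equation}
For $\omega<\Omega$, the restriction $q_\perp>q_*$ replaces $\omega^{-3}$ in Eq.~(\ref{qint}) by $(\omega^2+q_*^2)^{-3/2}$. This region contributes
\begin{equation}
\kappa H_\phi(0)\int_0^\Omega\frac{\omega^2d\omega}{(\omega^2+q_*^2)^{3/2}}
=\kappa H_\phi(0)\left(\ln\frac{2\Omega}{q_*}-1\right).
\end{equation}
The scale $q_*$ cancels in the sum, which checks the normalization of Eq.~(\ref{Qel}). The sum equals $\kappa H_\phi(0)\ln(\Omega/T\delta)$, where
\begin{equation}
\delta=\frac{e}{2\sqrt2}\,\frac{m_D}{T}.
\label{delta}
\end{equation}
Screening is thus included at LO by restricting Eq.~(\ref{Qel}) to $y>\delta$.

\subsection{Gluon Emission and Absorption}

The $1\leftrightarrow2$ rate is in general given by an integral equation that resums multiple soft scatterings \cite{EKT}. For a gluon of energy $p\sim T$ the formation time is of order $T/m_D^2$, and the soft scattering rate is of order $g^2T$. Their product is of order $T^2/\mu^2$. The first iteration of the integral equation is therefore exact in our limit. Since $p\ll\mu$, the quark recoil and quark mass also drop out. The emission rate per quark, without statistical factors, is
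\begin{equation}
\frac{d\Gamma}{dp}=\frac{\alpha_sC_FC_A}{\pi^2p}\int d^2\ell\int\frac{d^2q}{(2\pi)^2}
\frac{g^2Tm_D^2}{q^2(q^2+m_D^2)}
\left[\frac{\bm\ell}{\ell^2+m_g^2}-\frac{\bm\ell+\mathbf q}{(\bm\ell+\mathbf q)^2+m_g^2}\right]^2 ,
\label{BH}
\end{equation}
where $\bm\ell$ and $\mathbf q$ are transverse momenta and the scattering kernel is that of Ref.~\cite{AGZ}. This Bethe-Heitler integral is known from other applications \cite{AKLM,GMT}. For $m_g^2=m_D^2/2$ it gives (see the Appendix)
\begin{equation}
p\frac{d\Gamma}{dp}=\frac{2a}{\pi}\alpha_s^2C_FC_AT,\qquad a=2-\ln2 .
\label{a}
\end{equation}
We use $\int dk\,f^q_k(1-f^q_{k-p})=p\,n(x)$ and $N_qC_F=d_A$ to find
\begin{equation}
Q_{\rm inel}=\frac{N_qN_f\mu^2}{2\pi^2T}\int dp\,w\,p\frac{d\Gamma}{dp}\,\phi^2
=\kappa\,a\int_0^\infty dx\,w\,\phi^2 .
\label{Qin}
\end{equation}
This term is finite only if $\phi(0)=0$, the boundary condition found at $\mu=0$ by ADM.

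\subsection{Bulk Viscosity}

We now insert Eqs.~(\ref{Sphi}), (\ref{Qel}) and (\ref{Qin}) in Eq.~(\ref{var}) and rescale $\phi$ to a dimensionless function $\chi$. The overall factor is
$(d_A\tilde m_g^2T/3\pi^2)^2/\kappa=b^2\alpha_sm_D^2T/108\pi^4$. The complete LO bulk viscosity is
\begin{equation}
\frac{\zeta}{s}=\frac{(33-2N_f)^2\alpha_s^2}{486\pi^5}\,F(\delta),
\label{main}
\end{equation}
with
\begin{equation}
F(\delta)=\max_\chi\left\{2\int_0^\infty dx\,x\,w\,\chi-a\int_0^\infty dx\,w\,\chi^2
-\int_\delta^\infty\frac{dy}{y}H_\chi(y)\right\}.
\label{F}
\end{equation}
The function $F$ depends on $\alpha_s$, $N_f$ and $\mu/T$ only through $\delta$. It is nondecreasing in $\delta$ because $H_\chi\geq0$.

\subsection{Analytic Results}

Let $L=\ln(1/\delta)$. At LL order the quadratic terms in Eq.~(\ref{F}) reduce to $LH_\chi(0)$. The maximum is attained at $\chi=\chi_0/L$, where
\begin{equation}
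-(x^2w\chi_0')'=xw,\qquad\chi_0(0)=0,
\end{equation}
and the flux $x^2w\chi_0'$ vanishes at infinity. One integration gives
\begin{equation}
\chi_0'=\sigma^2j,\qquad j(x)\equiv\int_x^\infty dx'\,x'w(x')=x\,n(x)-\ln(1-e^{-x}).
\label{chi0}
\end{equation}
Thus $F=I/L$ at this order, with
\begin{equation}
I=\int_0^\infty dx\,x\,w\,\chi_0=H_{\chi_0}(0)=\int_0^\infty dx\,\sigma^2j^2=5.9546 .
\label{I}
\end{equation}
A series for $I$ is derived in the Appendix. At small $x$, $\chi_0\simeq x(2-\ln x)$. Gluons with $p\lesssim m_D$, for which the kinetic description fails, therefore account for a fraction of $I$ that is only of order $\delta\ln^2\delta$.

In the normalization of CLSW, the LL result at large $\mu/T$ reads
\begin{equation}
\frac{\zeta\ln g^{-1}}{\alpha_s^2T^3}\to4.004\times10^{-5}\,N_f(33-2N_f)^2\,\frac{\mu^2}{T^2}.
\end{equation}
This confirms the $\mu^2T$ scaling found there, but the source of the scaling is the gluons and not quark-quark scattering. The factor $N_f(33-2N_f)^2$ peaks at $N_f=11/2$ and takes the values $2645$ and $2646$ at $N_f=5$ and $6$. This agrees with the observation of CLSW that the largest $\zeta$ occurs at one of these two values.

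To reach NLL order we use the stationarity of Eq.~(\ref{F}), as in Refs.~\cite{AMY2,ADM}. The first correction in $1/L$ is obtained by evaluating the nonlogarithmic part of the quadratic form on the LL solution. This gives
\begin{equation}
F=\frac{I}{L+c}+O(L^{-3}),\qquad c=\frac{aB+R}{I},
\label{NLL}
\end{equation}
where
\begin{equation}
B=\int_0^\infty dx\,w\,\chi_0^2,\qquad
R=\int_0^\infty\frac{dy}{y}\left[H_{\chi_0}(y)-I\,\Theta(1-y)\right].
\label{BR}
\end{equation}
Both are convergent integrals of explicit functions. The quadrature described in the Appendix gives $B\simeq14.17$, $R\simeq-6.22$ and $c\simeq2.06$. With Eq.~(\ref{delta}),
\begin{equation}
\frac\zeta s\simeq\frac{4.004\times10^{-5}\,(33-2N_f)^2\,\alpha_s^2}{\ln(8.2\,T/m_D)} .
\label{NLLnum}
\end{equation}
The constant is important. Even at $T=10\,m_D$ it lowers the value obtained with $\ln(T/m_D)$ by almost a factor of two. It is positive because the inelastic term, $aB/I\simeq3.1$, outweighs the elastic one, $R/I\simeq-1.0$. The argument of the logarithm also shows that $\zeta/s$ rises slowly with $\mu/T$ at fixed coupling.

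Expansions of $\zeta$ in $1/L$ can be inaccurate at moderate $L$ \cite{ADM}, so it is useful to have bounds that do not rely on them. Dropping the elastic term from Eq.~(\ref{F}) gives an upper bound, attained at $\chi=x/a$. Any trial function gives a lower bound. For $\chi\propto1-e^{-x}$ all integrals can be done analytically (see the Appendix), and we obtain
\begin{equation}
\frac{5.618}{L+2.101}\leq F\leq\frac{\pi^2}{3(2-\ln2)}=2.517 .
\label{bounds}
\end{equation}
The lower bound is written up to power corrections in $\delta$. It holds to all orders in $1/L$, and it lies about $6\%$ below the NLL expression for all $L\geq1$.

\section{Temperatures below the Debye Mass}

We now take $T\ll m_D/\ln\alpha_s^{-1}$, with $T$ well above the pairing temperature $T_c$. Since $\ln(\mu/T_c)\sim1/g$ \cite{Son}, the quantity $\alpha_s\ln(\mu/T)$ remains small. The quark wave function renormalization and the running of $\alpha_s$ below the scale $\mu$ can then be neglected.

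Propagating gluons have energies of at least $m_D/\sqrt3$. Their contribution to $\zeta$ carries a factor $e^{-m_D/\sqrt3T}$, which is smaller than any power of $\alpha_s$. Magnetic gluons with spacelike momenta are only Landau damped and remain thermally excited. They are known to control quark relaxation \cite{HP} and to produce an anomalous specific heat \cite{GIR}. Because they are not quasiparticles, we start from the Kubo formula
\begin{equation}
\zeta=\frac1{18T}\int_{-\infty}^\infty dt\int d^3x\,\langle\theta(t,\mathbf x)\theta(0)\rangle,
\qquad
\theta=-\frac{b\alpha_s}{4\pi}\left(\mathbf B^2-\mathbf E^2\right).
\label{Kubo}
\end{equation}
Here $\theta$ is the trace anomaly, with its mean and its projections on the energy and quark number densities removed. The calculation resembles that of the pair fluctuation contribution to $\zeta$ in a cold Fermi gas \cite{Enss}.

\subsection{Two-Gluon Contribution}

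For $\omega\ll q\ll m_D$, the transverse hard dense loop propagator and its imaginary part $\rho$ are \cite{HP,ASY}
\begin{equation}
D_T=\frac{1}{q^2(1-i\omega/\Gamma_q)},\qquad
q^2\rho=\frac{z}{1+z^2},\qquad
\Gamma_q=\frac{4q^3}{\pi m_D^2},\qquad z=\frac{\Gamma_q}{\omega}.
\label{DT}
\end{equation}
Modes with $\Gamma_q\lesssim T$ have $q\lesssim(m_D^2T)^{1/3}\ll m_D$ and $\omega\sim\Gamma_q\ll q$, so these approximations are consistent. For such modes $\mathbf E^2$ is negligible compared with $\mathbf B^2$. Contracting the two factors of $\mathbf B^2$ in Eq.~(\ref{Kubo}) gives
\begin{equation}
\zeta_{2g}=\frac1{18T}\left(\frac{b\alpha_s}{4\pi}\right)^2N_g
\int\frac{d^3q}{(2\pi)^3}\,\frac8\pi\int_0^\infty d\omega\,(q^2\rho)^2\,w(\omega/T).
\label{2g}
\end{equation}
We restrict the integral to $q>q_0$ and write $\Gamma_0=\Gamma_{q_0}\ll T$. At fixed $\omega$ we have $q^2dq=(\pi m_D^2\omega/12)\,dz$. The $\omega$ integral then produces the function $j$ of Eq.~(\ref{chi0}):
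\begin{eqnarray}
\zeta_{2g}&=&\frac{b^2\alpha_s^2m_D^2T}{216\pi^3}\,\frac4\pi\int_0^\infty\frac{z^2\,dz}{(1+z^2)^2}\,
j\!\left(\frac{\Gamma_0}{zT}\right)\nonumber\\
&\simeq&\frac{b^2\alpha_s^2m_D^2T}{216\pi^3}\left(\ln\frac{T}{\Gamma_0}+2\right).
\label{2gres}
\end{eqnarray}
We have used $j(x)\simeq1-\ln x$ for $x\ll1$, and
\begin{equation}
\int_0^\infty\frac{z^2\,dz}{(1+z^2)^2}=\int_0^\infty\frac{z^2\ln z\,dz}{(1+z^2)^2}=\frac\pi4 .
\end{equation}

The logarithm comes from classical modes with $\Gamma_q\ll T$. The correlator of $\mathbf B^2$ in one such mode is $2T^2e^{-2\Gamma_q|t|}$, so these modes contribute
\begin{equation}
\zeta_{\rm cl}=\frac T9\left(\frac{b\alpha_s}{4\pi}\right)^2N_g\int\frac{d^3q}{(2\pi)^3}\frac1{\Gamma_q}.
\label{cl}
\end{equation}
With $\Gamma_q\propto q^3$, this reproduces the coefficient of the logarithm in Eq.~(\ref{2gres}).

\subsection{Infrared Region and Quark Ladders}

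The expansion parameters for the classical modes are $g^2T/q$ and $\gamma/q$ \cite{Bodeker}. Here $\gamma$ is the color randomization rate of the quarks, which is of order $g^2T$ times a logarithm. Equation~(\ref{DT}) therefore holds for $q\gg\gamma$. For $q\ll\gamma$, it is replaced by $\Gamma_q=q^2/\sigma_c$, where $\sigma_c\sim m_D^2/\gamma$ is the color conductivity \cite{Bodeker}. The integral in Eq.~(\ref{cl}) now converges at small $q$. The region $q\lesssim\gamma$ adds to it a term of order $\sigma_c\gamma\sim m_D^2$, with no logarithm. The nonperturbative modes with $q\sim g^2T$ add a term of order $\sigma_cg^2T$, which is smaller still. We may thus set $q_0\sim\gamma$ in Eq.~(\ref{2gres}).

The other contribution of the same power in $\alpha_s$ is the ladder series in which $\theta$ couples to a long lived quark perturbation. We show that it has no logarithm. Following Ref.~\cite{PK}, describe the quarks by a distribution $f(\xi)$ in energy measured from $\mu$. The Landau damping rate is unaffected by an isotropic perturbation $\delta f$, since $\int d\xi\,[f(\xi)-f(\xi+\omega)]=\omega$ for any $f$. The balance of emission and absorption sets the gluon occupation $n_\omega$ through $\omega n_\omega=\int d\xi\,f(\xi+\omega)[1-f(\xi)]$. To first order,
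\begin{equation}
\omega\,\delta n_\omega=\int d\xi\,\delta f(\xi)\,[f(\omega-\xi)-f(\omega+\xi)].
\end{equation}
The resulting change in $\mathbf B^2$ is
\begin{equation}
\delta\langle\mathbf B^2\rangle=N_g\int\frac{d^3q}{(2\pi)^3}\frac2\pi\int_0^\infty d\omega\,q^2\rho\,\delta n_\omega
=\frac{N_gm_D^2}{12\pi^2}\int_0^\infty d\omega\,\omega\,\delta n_\omega\left(\ln\frac{m_D}\omega+{\rm const}\right).
\end{equation}
The constant comes from $q\gtrsim m_D$. Because $\int_0^\infty d\omega\,[f(\omega-\xi)-f(\omega+\xi)]=\xi$, both the constant and $\ln(m_D/T)$ multiply the change in quark energy. They are removed by the projection in Eq.~(\ref{Kubo}). The density of quark states is of order $m_D^2/\alpha_s$, so each quark carries a value of $\theta$ of order $\alpha_s^2T\,h(\xi/T)$, with
\begin{equation}
h(x)=\int_0^\infty dy\,\ln y\left[\frac1{e^{y-x}+1}-\frac1{e^{y+x}+1}\right].
\end{equation}
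This function is smooth and contains no parameter.

The perturbation relaxes by magnetic scattering. The rate per unit energy transfer is proportional to $\alpha_s\int q\,dq\,\rho=\pi\alpha_s/6$ times statistical factors, and the $q$ integral converges at both ends. The Bose factor $T/\omega$ is harmless, since $(\Delta\phi)^2\propto\omega^2$ for an isotropic perturbation. The collision operator is therefore $\alpha_sT$ times an operator free of parameters, as it is for the thermal conductivity \cite{HP}. The ladders contribute
\begin{equation}
\zeta_{\rm ladder}\sim\frac{m_D^2}{\alpha_s}\,\frac{(\alpha_s^2T)^2}{\alpha_sT}=\alpha_s^2m_D^2T ,
\end{equation}
and only change the constant in Eq.~(\ref{2gres}). Electric gluons are Debye screened, and their contribution is suppressed by powers of $T/m_D$. The thermal mass source in Eq.~(\ref{source}) is suppressed by powers of $T/\mu$, as in an ordinary Fermi liquid \cite{SB}.

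\subsection{Result}

With $q_0\sim\gamma$ we have $T/\Gamma_0\sim(\mu/\alpha_sT)^2$, up to powers of the logarithm. Equations~(\ref{basic}) and (\ref{2gres}) give
\begin{equation}
\frac\zeta s=\frac{(33-2N_f)^2\alpha_s^3}{486\pi^4}
\left[\ln\frac{\mu}{\alpha_sT}+O\!\left(\ln\ln\frac{\mu}{\alpha_sT}\right)\right].
\label{cold}
\end{equation}
This has the form of Eq.~(\ref{main}) with $F$ replaced by $\pi\alpha_s\ln(\mu/\alpha_sT)$. The limits $g\to0$ and $\mu/T\to\infty$ therefore do not commute. The $\alpha_s^2$ law of CLSW applies only for $\mu/T\ll1/g$. At larger $\mu/T$ the propagating gluons freeze out, and $\zeta/s$ drops by one power of $\alpha_s$ up to logarithms.

\section{Conclusion}

We have determined the bulk viscosity of weakly coupled massless QCD at $\mu\gg T$ on both sides of the scale $T\sim m_D$. For $T\gg m_D$, the complete LO result is given by Eqs.~(\ref{main}) and (\ref{F}). It has the exact LL coefficient (\ref{I}), the NLL form (\ref{NLLnum}) and the bounds (\ref{bounds}). For $T\ll m_D$, overdamped magnetic gluons give the different power of the coupling in Eq.~(\ref{cold}). In both regimes the dissipation comes from gluons, and the quarks act as a heat bath.

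These are asymptotic results, and the window $m_D\ll T\ll\mu$ is wide only at very small coupling. We have not found the maximum in Eq.~(\ref{F}) in closed form, nor computed the constant under the logarithm in Eq.~(\ref{cold}). The crossover at $T\sim m_D$ and the LO calculation at $\mu\sim T$ also remain open. Equation~(\ref{main}) provides a limit against which a numerical treatment of the latter can be checked.

\appendix

\section{Collision Integrals and Expansion Coefficients}

We first evaluate Eq.~(\ref{BH}). Set $q^2=2m_g^2(\cosh u-1)$ and $Y=t(1-t)q^2/m_g^2$, where $t$ is a Feynman parameter. Then
\begin{equation}
\int\frac{d^2\ell}{\pi}\left[\frac{\bm\ell}{\ell^2+m_g^2}-\frac{\bm\ell+\mathbf q}{(\bm\ell+\mathbf q)^2+m_g^2}\right]^2
=2\int_0^1dt\left[\ln(1+Y)+\frac Y{1+Y}\right]=2(u\coth u-1).
\end{equation}
For $m_D^2=2m_g^2$, the measure $m_D^2\,dq^2/[q^2(q^2+m_D^2)]$ becomes $\sinh u\,du/[\cosh u\,(\cosh u-1)]$. This leads to Eq.~(\ref{a}) with
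\begin{equation}
a=\int_0^\infty du\left[\frac u{\cosh u-1}-\frac{\sinh u}{\cosh u\,(\cosh u-1)}\right].
\end{equation}
With a lower limit $\epsilon\to0$, the two terms integrate to $2-2\ln\epsilon$ and $\ln2-2\ln\epsilon$. Hence $a=2-\ln2$.

To evaluate $I$, write $\lambda=-\ln(1-e^{-x})$, so that
\begin{equation}
\sigma^2j^2=e^{-x}+2\lambda\,\frac{1-e^{-x}}{x}+\lambda^2\,\frac{2\cosh x-2}{x^2}.
\end{equation}
We use $\lambda=\sum_me^{-mx}/m$ and $\lambda^2=\sum_m2h_{m-1}e^{-mx}/m$, where $h_m=\sum_{i=1}^m1/i$. Integrating term by term gives
\begin{equation}
I=1+2\sum_{m\geq1}\frac1m\ln\Big(1+\frac1m\Big)
+\sum_{k\geq1}\frac{2}{k(2k-1)}\sum_{m\geq2}\frac{h_{m-1}}{m^{2k}} .
\end{equation}
The inner sums for $k=1,\dots,4$ are $1.202057$, $0.096551$, $0.018356$ and $0.004170$, and they continue to decrease roughly as $4^{-k}$. We find $I=1+2.5155+2.4391=5.9546$.

For the trial function $\chi=1-e^{-x}$, we have $\int dx\,xw\chi=\pi^2/6$ and $\int dx\,w\chi^2=1$. Expanding $n(x)-n(x+y)$ in the first line of Eq.~(\ref{H}) gives
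\begin{equation}
H_\chi(y)=\frac{e^{-y}}{y}\sum_{m\geq1}(1-e^{-my})\left[\frac2{(m+2)^3}+\frac y{(m+2)^2}\right].
\end{equation}
For small $\delta$,
\begin{eqnarray}
\int_\delta^\infty\frac{dy}{y^2}\,e^{-y}(1-e^{-my})&\simeq&m(L+1-\gamma_E)-(m+1)\ln(m+1),\nonumber\\
\int_\delta^\infty\frac{dy}{y}\,e^{-y}(1-e^{-my})&\simeq&\ln(m+1).
\end{eqnarray}
Optimizing the normalization of $\chi$, we obtain
\begin{equation}
F\geq\frac{\pi^4/36}{A_1(L+1-\gamma_E)+a-A_2},
\end{equation}
where
\begin{equation}
A_1=\sum_{m\geq1}\frac{2m}{(m+2)^3}=0.48164,\qquad
A_2=\sum_{m\geq1}\frac{m\ln(m+1)}{(m+2)^3}=0.4987 .
\end{equation}
This is the lower bound in Eq.~(\ref{bounds}).

The integrals $B$ and $R$ were evaluated by hand with Simpson's rule, treating the end point logarithms analytically. The limiting forms of the LL solution are
\begin{equation}
\chi_0\simeq x(2-\ln x)+x^3\Big(\frac{11}{216}-\frac{\ln x}{36}\Big)\quad(x\ll1),\qquad
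\chi_0\simeq2.623+\ln x-\frac1x\quad(x\gg1).
\end{equation}
Sample values are listed in Table~\ref{tab}. The ranges $x<1$ and $x>1$ contribute $9.943$ and $4.223$ to $B$.

\begin{table}[h]
\caption{The LL solution and the function $H_{\chi_0}$ of Eq.~(\ref{H}).}
\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$x$ & $1/2$ & $1$ & $3/2$ & $2$ & $3$ & $4$\\\hline
$\chi_0(x)$ & 1.355 & 2.052 & 2.533 & 2.893 & 3.407 & 3.765\\\hline
$H_{\chi_0}(x)$ & 2.95 & 1.90 & 1.27 & 0.85 & 0.38 & 0.17\\\hline
\end{tabular}
\end{table}

The small $y$ behavior of $H_{\chi_0}$ comes from $x\sim y$, where $\sigma\simeq1$ and $\chi_0'\simeq1-\ln x$. The squared difference quotient in Eq.~(\ref{H}) is the mean of $\chi_0'^2$ over $[x,x+y]$ minus the variance of $\chi_0'$ there. The mean changes the integral by $-\int_0^ydx\,(1-x/y)\chi_0'^2$. With $v=x/y$, the variance changes it by
\begin{equation}
-y\int_0^\infty dv\left[1-v(v+1)\ln^2(1+1/v)\right]=-y\,\frac{\pi^2-6}{18}.
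\end{equation}
Together they give
\begin{equation}
H_{\chi_0}(y)=I-y\left[\frac{\Lambda^2}2+\frac{3\Lambda}2+\frac{17}{12}+\frac{\pi^2}{18}\right]+O(y^2),
\qquad\Lambda=1-\ln y .
\end{equation}
On $y<1$, the displayed correction contributes $-83/12-\pi^2/18=-7.465$ to $R$, and the remainder contributes $-0.06$. The range $y>1$ contributes $1.31$. Thus $R\simeq-6.22$ and $c\simeq2.06$. We estimate the quadrature error in $c$ to be about $0.02$. Neither Eq.~(\ref{I}) nor Eq.~(\ref{bounds}) depends on this quadrature.

\end{document}
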